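\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, tikz-cd, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\spec{\operatorname{Spec}}
\newcommand\cO{\mathscr{O}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\rt[1]{\sqrt[#1]{\spec R}}
\newcommand\underisom{\mathop{\underline{\mathrm{Isom}}}\nolimits}

\begin{document}

\title[A short proof of the arithmetic valuative criterion]{A short proof of the arithmetic valuative criterion\\for tame algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bresciani and Vistoli proved that proper tame morphisms of algebraic stacks satisfy a valuative criterion in which the usual extension of the DVR is replaced by a root stack. We give a short proof of their theorem that treats all DVRs and all linearly reductive stabilizers at once. It rests on two standard facts: moduli spaces of tame stacks commute with base change, and a stack with flat inertia is a gerbe.
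\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a DVR with fraction field $K$ and residue field $k$. A $K$-point of a proper scheme over $R$ extends to an $R$-point, and therefore specializes to a $k$-point. For a proper algebraic stack $X$ one may have to enlarge $R$ first, and with it the residue field. Bresciani and Vistoli \cite[Theorem~3.1]{BV} showed that this can be avoided when $X$ is tame: a $K$-point extends, in exactly one way, to a representable morphism $\rt{n}\to X$ from a root stack of $\spec R$. Root stacks have $k$-points, so specialization is again possible. This is the basis of their Lang--Nishimura theorem for tame stacks \cite[Theorem~4.1]{BV}.

An earlier version, for Deligne--Mumford stacks in characteristic $0$, is due to Bresciani (see \cite[\S1]{BV}). The general case is harder because stabilizers may be nonreduced. The proof in \cite{BV} reduces to a Nagata ring by approximation, and then, by a theorem of Rydh \cite{Rydh} and a normalization, to a normal stack with generic fiber $\spec K$. This stack is written \'etale locally as a quotient by a linearly reductive group scheme, which is an extension of a tame constant group by a diagonalizable one. The two layers are treated in turn, using a second result of \cite{Rydh}, and several lemmas on products, quotients and descent of root stacks put them back together.

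Later work has gone in the direction of greater generality. Mehidi \cite{Mehidi2} proves a criterion over log regular schemes that contains the one above. Her argument combines the local quotient presentations with a purity theorem for Kummer log flat torsors \cite{Mehidi1}, and with a comparison between such torsors and torsors on root stacks. Bejleri, Inchiostro and Satriano \cite{BIS} extend the existence statement to good moduli spaces, and appeal to \cite{BV} for representability. For a related statement on regular tame stacks over a field, see \cite[Lemma~4.6]{IO}.

In this note we prove the theorem of \cite{BV}, in its full generality, by a more direct argument. Let $N$ be the normalization of $X$ in $\spec K$, and $D$ its reduced closed fiber. Then $D$ is a Cartier divisor with only one point, and its multiplicity $n$ in the closed fiber gives a morphism $g\colon N\to\rt{n}$. By generic flatness, the relative inertia of $g$ is flat along $D$. Hence, once $g$ is pulled back to the standard chart of $\rt{n}$, its closed fiber is a gerbe, and tameness says that it is a gerbe over $k$. A few lines of commutative algebra then show that $g$ is an isomorphism.

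At no point do we need to know what the stabilizers look like, so there are no cases to distinguish. Approximation, the results of \cite{Rydh} and logarithmic geometry are not used. The structure theory of \cite{AOV}, on which \cite{BV} and \cite{Mehidi2} also depend, enters only through the basic properties of moduli spaces recalled in \S\ref{sec:notations}.

Some of the steps are borrowed. Passing to a normal stack and showing that it is a root stack is the strategy of \cite{BV}, and $N$ is the universal tuning stack of Ellenberg, Satriano and Zureick-Brown \cite[Proposition~2.5]{ESZB}. The morphism $g$ is the usual means of comparing a tame Deligne--Mumford stack with a root stack, as in \cite{AGV, GS}. The remark on flat modules in the proof of Lemma~\ref{lem:gerbe} is familiar from the study of models of group schemes \cite[\S1]{WW}, and the use of completion in Lemma~\ref{lem:normalization} is classical. Our contribution is the argument with flat inertia that shows that $g$ is an isomorphism.

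\section{Notations and conventions}\label{sec:notations}

As in \cite{BV}, algebraic spaces and stacks have separated diagonal of finite type. A morphism $X\to Y$ of algebraic stacks is \emph{tame} when its relative inertia $I_{X/Y}\to X$ is finite, with linearly reductive geometric fibers; tame stacks are defined in the same way using the inertia $I_X$. Relative inertia commutes with base change on $Y$, and equals $I_X$ if $Y$ is a scheme. A stack that is finite over a tame stack is tame, since subgroup schemes of finite linearly reductive group schemes are linearly reductive \cite[\S2]{AOV}. A proper tame stack has finite diagonal, since the diagonal is proper and quasi-finite.

Throughout, $R$ is an arbitrary DVR with uniformizer $\pi$, fraction field $K$ and residue field $k$. Subscripts $K$ and $k$ denote generic and closed fibers. We use the following standard results.

\begin{enumerate}[\upshape (A)]
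\item A tame stack $X$, separated and of finite type over $R$, has a moduli space $X\to M$, with $M$ separated and of finite type over $R$ \cite[Theorem~11.1.2]{Olsson}. For every morphism of algebraic spaces $M'\to M$, the moduli space of $M'\times_M X$ is $M'$. If $X$ is flat over $R$, so is $M$ \cite[Theorem~3.2 and Corollary~3.3]{AOV}.

\item An algebraic stack $Z$ whose inertia $I_Z\to Z$ is flat and locally of finite presentation is an fppf gerbe over an algebraic space \cite[Tag~06QJ]{stacks}. This space is the sheaf of isomorphism classes of $Z$ \cite[Tag~06QD]{stacks}, so it is the moduli space of $Z$.

\item Integral closure commutes with smooth base change \cite[Tag~03GG]{stacks}. If $A$ is of finite type over a complete DVR, the integral closure of $A$ in a reduced $A$-algebra of finite type is finite over $A$ \cite[Tags~0335 and~03GH]{stacks}.
\end{enumerate}

\section{The valuative criterion}

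We recall the definition of the root stack $\rt{n}$ from \cite[Appendix~B]{AGV}. Its objects over an $R$-scheme $T$ are triples $(L,s,\alpha)$ made of a line bundle $L$ on $T$, a section $s$ of $L$, and an isomorphism $\alpha\colon L^{\otimes n}\to\cO_T$ sending $s^{\otimes n}$ to $\pi$. Its generic fiber is $\spec K$. The triple $(\cO,0,1)$ is a $k$-point, with automorphism group scheme $\mmu_n$.

The ring $R^{(n)}=R[t]/(t^n-\pi)$ is a DVR with uniformizer $t$ and residue field $k$. The triple $(\cO,t,1)$ defines a $\mmu_n$-torsor $\spec R^{(n)}\to\rt{n}$. Since this is a faithfully flat cover, $\rt{n}$ is regular and flat over $R$.

\begin{theorem}[Bresciani--Vistoli]\label{thm:main}
Consider a $2$-commutative diagram of algebraic stacks
\[
\begin{tikzcd}
\spec K \ar[d, hook]\ar[r, "x"] & X \ar[d, "f"]\\
\spec R \ar[r] & Y
\end{tikzcd}
\]
in which $f$ is proper and tame. There is exactly one positive integer $n$ for which $x$ extends to a representable morphism $\rt{n}\to X$ over $Y$. Between any two such extensions there is exactly one isomorphism.
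\end{theorem}

As usual, an extension of $x$ means a morphism $h$ over $Y$ together with an isomorphism $h|_{\spec K}\simeq x$ over $Y$, and isomorphisms of extensions respect these data. Composing with the $k$-point of the root stack, we get the following.

\begin{corollary}
The $k$-point of $Y$ induced by $\spec R\to Y$ lifts to $X$.
\end{corollary}

The proof of Theorem~\ref{thm:main} takes the rest of the section. It is organized around the following notion.

\begin{definition}
A \emph{model} over $R$ is a tame stack $N$, proper and flat over $R$, such that $N_K\to\spec K$ is an isomorphism.
\end{definition}

\begin{lemma}\label{lem:normalization}
Let $X$ be a tame stack, proper over $R$, and let $x\colon\spec K\to X$ be a morphism over $R$. Then $x$ extends to a finite morphism $N\to X$, where $N$ is a normal model over $R$.
\end{lemma}

\begin{proof}
The section $\spec K\to X_K$ is a base change of the diagonal of $X_K$, so it is finite. Thus, for every smooth morphism $\spec A\to X$, we have $\spec A\times_X\spec K=\spec C$, with $C$ finite over $A_K$ and smooth over $K$. Let $B$ be the integral closure of $A$ in $C$. By (C), the algebras $B$ form a quasi-coherent $\cO_X$-algebra. Let $N\to X$ be its relative spectrum.

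We have $B\subseteq B_K=C$. So $N$ is flat over $R$, its generic fiber is $\spec K$, and $N\to X$ extends $x$. The ring $C$ is a finite product of normal domains and $B$ is integrally closed in it, so $B$ is normal.

It remains to see that $B$ is finite over $A$, for then $N$ is finite over $X$, hence tame and proper. Let $\widehat R$ be the completion of $R$ and $\widehat K$ its fraction field, and write $A'$, $B'$, $C'$ for the base changes to $\widehat R$. The ring $C'=C\otimes_K\widehat K$ is smooth over $\widehat K$, hence reduced, and it is of finite type over $A'$. By (C), the integral closure of $A'$ in $C'$ is a finite module over the noetherian ring $A'$. It contains $B'$, so $B'$ is finite over $A'$. By faithfully flat descent, $B$ is finite over $A$.
\end{proof}

\begin{lemma}\label{lem:gerbe}
Let $N$ be a model over $R$.
\begin{enumerate}[\upshape (1)]
\item The moduli spaces of $N$ and $N_k$ are $\spec R$ and $\spec k$. In particular, $N_k$ has exactly one point.
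\item If the inertia of $N_k$ is flat over $N_k$, then $N\to\spec R$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (A), the moduli space $M$ of $N$ is separated, flat and of finite type over $R$, and $M_K=\spec K$. It is proper, because $N\to M$ is surjective. The valuative criterion for algebraic spaces gives a section $\spec R\to M$, which is a closed embedding. Its ideal vanishes on $M_K$, so it is zero by flatness. Therefore $M=\spec R$, and the statement on $N_k$ follows from (A).

(2) By (B) and (1), $N_k$ is a gerbe over $\spec k$. Choose a smooth surjection $U=\spec A\to N$. As $N$ has finite diagonal, we can write $U\times_N U=\spec B$. The morphism $U\times_N U\to U\times_R U$ corresponds to a homomorphism of flat $R$-algebras
\[
\phi\colon A\otimes_R A\longrightarrow B .
\]
Since $N_K=\spec K$, the map $\phi_K$ is bijective. The map $\phi_k$ is injective: the two objects of the gerbe $N_k$ over $U_k\times_k U_k$ given by the projections are fppf locally isomorphic, which means that some faithfully flat homomorphism $A_k\otimes_k A_k\to E$ factors through $\phi_k$.

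It follows that $\phi$ is bijective. Indeed, it is injective with torsion cokernel, because $\phi_K$ is bijective. If $\pi b=\phi(a)$, then $a=\pi a'$ for some $a'$ because $\phi_k$ is injective, and so $b=\phi(a')$. Thus the cokernel is also torsion free, and must be zero.

Now $\spec\phi$ is the pullback of the diagonal $N\to N\times_R N$ to the cover $U\times_R U$, so the diagonal is an isomorphism. Hence $N$ is an algebraic space, and coincides with its moduli space $\spec R$.
\end{proof}

\begin{example}
This lemma is the step that needs tameness. The counterexample of \cite[Example~3.3]{BV} is $N=[\spec R'/C_p]$, where $C_p$ is cyclic of order $p=\operatorname{char}k$, the ring of invariants of $R'$ is $R$, and $k'=R'\otimes_R k$ is a purely inseparable field extension of $k$ of degree $p$. Here $N_k$ is the classifying stack of $C_p$ over $k'$. Its inertia is flat, but it is a gerbe over $k'$ instead of $k$.
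\end{example}

The next statement is the counterpart of \cite[Proposition~3.12]{BV}.

\begin{proposition}\label{prop:root}
Every normal model $N$ over $R$ is isomorphic over $R$ to $\rt{n}$, for some $n$.
\end{proposition}

\begin{proof}
Set $D=(N_k)_{\mathrm{red}}$. By Lemma~\ref{lem:gerbe}(1), $D$ has one point and $N$ has two. So a smooth morphism $U\to N$ from an affine scheme is surjective as soon as $U_k\neq\emptyset$. Choose such a morphism. The inverse image of $D$ is $D_U=(U_k)_{\mathrm{red}}$.

Let $\xi$ be a generic point of $D_U$. The local ring $\cO_{U,\xi}$ is noetherian, normal and of dimension $1$, so it is a DVR. Write $\pi=w\tau^n$, where $w$ is a unit and $\tau$ a uniformizer. After shrinking $U$ around $\xi$, this equation holds on $U$, the function $w$ is invertible, and $\tau$ generates the ideal of $D_U$. Since $U$ still covers $N$, we see that $D$ is an effective Cartier divisor and that $nD$ is the divisor of $\pi$. The line bundle $\cO_N(D)$, its canonical section, and the isomorphism $\cO_N(nD)\to\cO_N$ given by multiplication by $\pi$ define a morphism $g\colon N\to\rt{n}$. Form the cartesian diagram
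\[
\begin{tikzcd}
N' \ar[d, "q"']\ar[r, "g'"] & \spec R^{(n)} \ar[d]\\
N \ar[r, "g"] & \rt{n}.
\end{tikzcd}
\]
The vertical arrows are finite and faithfully flat, so it is enough to show that $g'$ is an isomorphism. We do this by applying Lemma~\ref{lem:gerbe}(2) over the DVR $R^{(n)}$.

Since $q$ is finite and flat, $N'$ is tame, proper over $R^{(n)}$, and without $\pi$-torsion, hence flat over $R^{(n)}$. Moreover $g$, and hence $g'$, is an isomorphism on generic fibers. So $N'$ is a model over $R^{(n)}$. On $N'$ the canonical section of $\cO_N(D)$ is identified with $t$, so the closed fiber $Z=\{t=0\}$ of $g'$ is $q^{-1}(D)$.

Let $I\to N$ be the relative inertia of $g$. It is closed in $I_N$, hence finite over $N$. By generic flatness, its pullback to the reduced scheme $D_U$ is flat over a dense open subscheme. This open subscheme covers $D$, which has only one point, so $I|_D$ is flat over $D$. Relative inertia commutes with base change, so $I_{N'}=N'\times_N I$, and therefore
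\[
I_Z=Z\times_D I|_D .
\]
This is flat over $Z$, and Lemma~\ref{lem:gerbe}(2) shows that $g'$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Morphisms $\rt{n}\to X$ over $Y$ are the same as morphisms $\rt{n}\to X\times_Y\spec R$ over $R$. One is representable if and only if the other is, because the projection $X\times_Y\spec R\to X$ is representable. So we may assume that $Y=\spec R$. By Lemma~\ref{lem:normalization} and Proposition~\ref{prop:root}, $x$ extends to a finite, hence representable, morphism $\rt{n}\to X$ for some $n$.

Next, let $h_1,h_2\colon\rt{r}\to X$ be two extensions of $x$, representable or not. We claim that there is a unique isomorphism of extensions between them. The morphism $\underisom(h_1,h_2)\to\rt{r}$ is finite, and the identifications with $x$ give it a section over $\spec K$. We must show that this section extends uniquely. On a smooth chart $\spec A\to\rt{r}$, it is a homomorphism of $A$-algebras $E\to A_K$, with $E$ finite over $A$. Since $A$ is normal and flat over $R$, the image lies in $A\subseteq A_K$. So the section extends uniquely on each chart, and by uniqueness these extensions glue. This proves the claim.

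Finally, let $h\colon\rt{n}\to X$ and $h'\colon\rt{m}\to X$ be representable extensions of $x$. Compose them with the morphisms from $\rt{mn}$ that send $(L,s,\alpha)$ to $(L^{\otimes m},s^{\otimes m},\alpha)$ and to $(L^{\otimes n},s^{\otimes n},\alpha)$ respectively. By the claim, the two composites are isomorphic. Hence the homomorphisms that they induce on the automorphism group scheme $\mmu_{mn}$ of the $k$-point $(\cO,0,1)$ have the same kernel. Since $h$ is representable, the first homomorphism is the $m$-th power map $\mmu_{mn}\to\mmu_n$ followed by a monomorphism, so its kernel is $\mmu_m$. Likewise the kernel of the second is $\mmu_n$. Comparing degrees gives $m=n$.
\end{proof}

\end{document}
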